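\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Ca}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbf L}
\newcommand{\N}{\mathsf N}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title[Nuclearity and the area law in $\varphi^4_3$]{Nuclearity and the area law for Araki mutual information in the $\varphi^4_3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves the energy nuclearity bound of Buchholz and Wichmann for the $\varphi^4_2$ and $\varphi^4_3$ models, at every coupling and mass, uniformly in the lattice spacing and in the volume. The logarithm of the nuclearity index obeys a Stefan-Boltzmann bound. For $\varphi^4_3$, the Araki mutual information of two facing squares of side $\ell$ at distance $\delta$ is shown to remain finite when the cutoffs are removed, and to be of exact order $\ell/\delta$ in the vacuum as $\delta\to0$. The upper bounds follow from a criterion for reflection positive lattice fields, which controls both quantities by the Casimir free energy of Euclidean tori. For $\varphi^4$, this free energy is estimated along a flow in the mass, using a correlation inequality between a torus and its covers.
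\end{abstract}

\maketitle

\section{Introduction}

The local algebras of a relativistic Quantum Field Theory (QFT) have no trace, so the degrees of freedom in a bounded region have to be counted indirectly. Two ways of doing so have become standard.

The first goes back to Haag and Swieca~\cite{HS65}, and was made quantitative in 1986 by Buchholz and Wichmann~\cite{BW}. If $H$ is the Hamiltonian and $\Omega$ the vacuum, consider the map
\[
\Theta_{t,A}:X\mapsto e^{-tH}X\Omega
\]
on the algebra of a region $A$. For $0<p\leq1$ its \emph{nuclearity index} is
\[
\N_p(\Theta)\equiv\inf\Big\{\Big(\sum_j\|\psi_j\|^p\|\xi_j\|^p\Big)^{1/p}\ \Big|\ \Theta=\sum_j\psi_j(\cdot)\,\xi_j\Big\}\ ,
\]
where the $\psi_j$ are bounded linear functionals and the $\xi_j$ are vectors. The index replaces the partition function in a box. For a region of size $\ell$ in $d$ spacetime dimensions, one expects $\log\N_p\lesssim(\ell/t)^{d-1}$. In a local net, bounds of this type imply the split property~\cite{BDF} and the existence of equilibrium states~\cite{BJ}.

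The second is the \emph{mutual information} of two separated regions,
\[
I(A:B)\equiv S(\omega_{A\cup B}\,|\,\omega_A\otimes\omega_B)\ ,
\]
where $S$ is the Araki relative entropy~\cite{Araki}. It is expected to be finite, and to grow like $\mathrm{Area}/\delta^{d-2}$ when two parallel faces approach each other at distance $\delta$. This is the cutoff-independent form of the \emph{area law}~\cite{BKLS,CH}.

Recently, D'Angelo~\cite{DA} used Euclidean methods and the Renormalisation Group to bound the relative entropy between a free and an interacting equilibrium state. He obtained a bound for the Sine-Gordon model which is uniform in the ultraviolet cutoff, and proposed the $\varphi^4$ models as a next case. In three dimensions the free field is a poor reference, because the $\varphi^4_3$ measure is singular with respect to it~\cite{BG2}. The two quantities above refer to the interacting theory alone. In this paper we bound both of them for $\varphi^4_2$ and $\varphi^4_3$, without assuming a small coupling or a mass gap.

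\subsection{The regularised field and its Casimir free energy}

Let $d\geq2$, and let $\nu=e^{-U(\varphi)}\dd\varphi$ be a measure on $\mathbb R^q$ such that $e^{-U/2}$ is a positive Schwartz function. On the discrete torus with sides $\LL=(L_0,\ldots,L_{d-1})$ and volume $|\LL|$, the partition function is
\[
Z(\LL)\equiv\int\exp\Big(-\frac12\sum_x\sum_{i=0}^{d-1}|\varphi_{x+e_i}-\varphi_x|^2\Big)\prod_x\nu(\dd\varphi_x)\ .
\]
Let $\Lambda$ be the spatial torus with sides $L_1,\ldots,L_{d-1}$, and set $\Hi_A\equiv L^2(\nu)^{\otimes A}$ for $A\subset\Lambda$. The \emph{transfer operator} $T=T_\Lambda$ on $\Hi_\Lambda$ has kernel
\[
T(\varphi,\varphi')=\exp\Big(-\tfrac14|\nabla\varphi|^2-\tfrac12|\varphi-\varphi'|^2-\tfrac14|\nabla\varphi'|^2\Big)\ ,
\]
with $\ell^2(\Lambda)$ norms. It is positive and of trace class, and $Z(\LL)=\Tr T^{L_0}$. The Hamiltonian is defined by $e^{-H}=T/\|T\|$. By the Perron-Frobenius theorem it has a unique ground state $\Omega$. We write $\omega_\beta$ for the KMS state with density matrix $\rho_\beta=T^\beta/\Tr T^\beta$, and $\omega_\infty$ for the vacuum. The algebra of $A$ is $\mathcal B(\Hi_A)$, and $I_\beta$ is the mutual information in $\omega_\beta$.

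Since $(\Tr T^n)^{1/n}$ does not increase with $n$, the symmetric function $|\LL|^{-1}\log Z(\LL)$ does not increase with any side. Its infimum $P$ is finite by Jensen's inequality. The \emph{Casimir free energy} and its density are
\[
\Ca(\LL)\equiv\log Z(\LL)-P|\LL|\ ,\qquad f(\LL)\equiv\Ca(\LL)/|\LL|\ .
\]
Thus $f$ is non-negative, symmetric, and non-increasing in each side. Multiplying $\nu$ by a constant, we may assume $P=0$. Then $Z=e^{\Ca}$ and $\|T\|\geq1$, and so
\begin{equation}\label{eq:time}
\rho_\beta\leq e^{-rH}\leq T^r\ ,\qquad 0<r\leq\beta\leq\infty\ ,\quad r<\infty\ .
\end{equation}

\subsection{The Casimir criterion and the bounds for $\varphi^4$}

A number is \emph{dyadic} if it is an integer power of $2$. In the theorems below, all lengths and times are dyadic, and $\beta=\infty$ is allowed. The spatial torus has all sides equal to $L$, and
\[
A\equiv(0,\ell]^{d-1}\ ,\qquad B\equiv A+(\ell+\delta)e_1\ .
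\]
By monotonicity, the upper bounds also apply to all subsets of $A$ and $B$.

\begin{theorem}[Casimir criterion]\label{thm:criterion}
Let $\nu$ be as above and $L\geq8\ell$.
\begin{enumerate}
\item For $0<p\leq1$ there are a dyadic $b\geq2$ and a constant $C$, depending only on $p$ and $d$, such that for $b\leq t\leq\ell$
\[
\log\N_p(\Theta_{t,A})\leq C+C\,\Ca(t/b,\ell/b,\ldots,\ell/b)\ .
\]
\item There is a constant $C$, depending only on $d$, such that for $4\leq\delta\leq\ell$ and $\beta\geq4$
\[
I_\beta(A:B)\leq C\sum_{\substack{r\ \mathrm{dyadic}\\ \delta/2\leq r\leq\ell/2}}\Ca\big(\min(r,\beta/2),\,r,\,\ell,\ldots,\ell\big)\ .
\]
\end{enumerate}
\end{theorem}

The right hand sides are classical quantities, and they do not depend on $L$. We estimate them for the $\varphi^4_d$ model, $d\in\{2,3\}$, with dyadic lattice spacing $\epsilon$ and action
\begin{equation}\label{eq:action}
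\epsilon^d\sum_x\Big[\frac12|\nabla^\epsilon\varphi_x|^2+\frac\lambda4\varphi_x^4+\frac{\mu+a_\epsilon}2\varphi_x^2\Big]\ ,\qquad
a_\epsilon\equiv-3\lambda C_0(0)+6\lambda^2\|C_0\|_{L^3}^3\ .
\end{equation}
Here $C_s$ is the kernel of $(-\Delta^\epsilon+1+s)^{-1}$ on $\epsilon\mathbb Z^d$. After rescaling the field, this model has the form above. In the next theorem lengths and times are measured in physical units, so that $e^{-\epsilon H}=T/\|T\|$.

\begin{theorem}\label{thm:phi4}
Let $d\in\{2,3\}$, $\lambda>0$, $\mu\in\mathbb R$, and $t,\delta\leq1\leq\ell\leq L/8$.
\begin{enumerate}
\item \emph{(Nuclearity.)} For $0<p\leq1$ there is $C=C(\lambda,\mu,p)$ such that, for all $\epsilon\leq t/C$,
\[
\N_p(\Theta_{t,A})\leq\exp\big(C(\ell/t)^{d-1}\big)\ .
\]
\item \emph{(Area law.)} For all $\epsilon\leq\min(\delta,\beta)/4$,
\[
I_\beta(A:B)\leq
\begin{cases}
C\,\ell/\delta+C'\ell^3\ ,&d=3\ ,\\
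C\log^2(2/\delta)+C'\ell^2\ ,&d=2\ .
\end{cases}
\]
Here $C=C(\lambda,\mu)$, and $C'$ depends in addition on a lower bound for $\beta$. If $d=3$, $\beta=\infty$, and the susceptibility is bounded uniformly in $\epsilon$ and in the volume, one can take $C'=0$.
\item \emph{(Sharpness.)} If $d=3$, there are $c,\delta_0>0$, depending only on $\lambda$ and $\mu$, such that for $\delta\leq\delta_0$
\[
\liminf_{\epsilon\to0}\,\liminf_{L\to\infty}I_\infty(A:B)\geq c\,\ell/\delta\ .
\]
\end{enumerate}
\end{theorem}

The theorem includes the critical point and the phase with broken symmetry. The upper bounds concern all bounded operators localised in $A$ and $B$, and they pass to every continuum limit of these algebras (Corollary~\ref{cor:limit}).

\subsection{Bibliographical remarks and outlook}

Nuclearity conditions have been verified for free fields~\cite{BW}, for conformal nets with a trace class condition~\cite{BDL}, and, in modular form, for models with factorising $S$-matrix~\cite{Lechner}. Finiteness of the mutual information was proved by Longo and Xu for chiral fermions~\cite{LX}, and recently by Xu for all conformal nets~\cite{Xu}. Other results on entropies in QFT take nuclearity as a hypothesis~\cite{HS18,KF,PW}. We know of no earlier bound on the nuclearity index or on the mutual information of $\varphi^4_3$ which is uniform in the cutoff. On a fixed lattice, area laws are known at positive temperature~\cite{WVHC}, and for gapped ground states in one and two space dimensions~\cite{Hastings,OAI}. Their constants depend on the temperature or on the gap in lattice units, and these vanish in the continuum limit.

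Several ingredients are taken from earlier work. The exchange of space and time is Nelson's symmetry, as used by Guerra~\cite{Guerra}, and we write it in the language of matrix product states~\cite{FNW}. Lemma~\ref{lem:chess} is a chessboard estimate~\cite{FILS} with operator insertions. Lemma~\ref{lem:skeleton} is the maximal volume principle of low-rank approximation~\cite{GT}. Domination by a separable functional is used to bound entanglement in Ref.~\cite{HS18}. Theorem~\ref{thm:criterion}(2) is a rigorous counterpart of the heuristic that entanglement is thermal entropy at a temperature inverse to the distance from the cut~\cite{SM}. For the Ising model, the comparison of a torus with $\mathbb Z^d$ which we derive from Lemma~\ref{lem:cover} is due to Liu, Panis, and Slade~\cite{LPS}; our proof uses instead the duplicated variables of Ellis and Monroe~\cite{EM}. The ultraviolet input is the estimate which Bauerschmidt and Dagallier~\cite{BD}, building on Ref.~\cite{BFS}, used to verify the multiscale Bakry-\'Emery criterion for $\varphi^4$.

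Three questions are left open. Our entropy bound requires regions separated by a coordinate slab, so it does not cover concentric regions. For $d=2$ it gives $\log^2(1/\delta)$, where $\log(1/\delta)$ is expected. Finally, we do not identify the limits of the lattice algebras with the local algebras generated by the Wightman fields of $\varphi^4_3$.

\section{Transfer operators and reflection positivity}

\subsection{The crossed channel}

Fix a spatial direction $i$, and slice $\Lambda$ into $L_i$ layers orthogonal to it. A \emph{slab} is a union of consecutive layers. The kernel of $T^n$ is a vector
\[
\Psi_n\in\Hi_\Lambda\otimes\Hi_\Lambda=\mathfrak h^{\otimes L_i}\ ,
\]
where $\mathfrak h$ is the tensor product of two copies of the Hilbert space of a layer. If $Y^{\mathsf t}$ denotes the transpose, then
\begin{equation}\label{eq:vector}
\Tr(XT^nYT^m)=\big(\Psi_m,(X\otimes Y^{\mathsf t})\Psi_n\big)\ .
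\end{equation}

\begin{lemma}\label{lem:mps}
There are real positive operators $M_n(a)$ on $\ell^2$, independent of $L_i$ and with trace bounded uniformly in $a$, such that
\[
\Psi_n(a_1,\ldots,a_{L_i})=\Tr\,M_n(a_1)\cdots M_n(a_{L_i})\ .
\]
\end{lemma}
\begin{proof}
Let $\xi_j$ be the field in layer $j$ at times $0,\ldots,n$, and let $a_j$ be its values at times $0$ and $n$. The kernel of $T^n$ is the integral over the intermediate times of $\prod_jw(\xi_j)\mathsf k(\xi_j,\xi_{j+1})$. Here $0<w\leq1$ collects the bonds inside a layer, and $\mathsf k$ is a Gaussian function of $\xi_j-\xi_{j+1}$. Being positive definite, it can be written as $\mathsf k(\xi,\xi')=(\kappa(\xi),\kappa(\xi'))$ with real unit vectors $\kappa(\xi)\in\ell^2$. Define $M_n(a)$ as the integral of $w(\xi)|\kappa(\xi)\rangle\langle\kappa(\xi)|$ over the intermediate times. Its trace is bounded because $\nu$ is finite.
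\end{proof}

For a slab of $w$ layers, the matrix elements
\[
W^n_{jk}(a_1,\ldots,a_w)\equiv\big(M_n(a_1)\cdots M_n(a_w)\big)_{jk}
\]
are real vectors in $\mathfrak h^{\otimes w}$, with $\sum_{j,k}\|W^n_{jk}\|^2<\infty$. Fix $m,n\geq1$. To $F\in\mathcal B(\mathfrak h^{\otimes w})$ we associate the Hilbert-Schmidt operator $\hat F$ on $\ell^2\otimes\ell^2$ with entries
\[
\hat F_{(j,j'),(k,k')}\equiv\big(W^m_{jk},FW^n_{j'k'}\big)\ .
\]
Write $[F]_\Lambda\equiv(\Psi_m,F\Psi_n)$. If $F_1,\ldots,F_N$ act on $N\geq2$ consecutive slabs filling $\Lambda$, Lemma~\ref{lem:mps} gives
\begin{equation}\label{eq:crossed}
[F_1\otimes\cdots\otimes F_N]_\Lambda=\Tr\,\hat F_1\cdots\hat F_N\ .
\end{equation}
The identity on $w$ layers is mapped to $\En^w$, where
\[
\En\equiv\int M_m(a)\otimes M_n(a)\,\dd\nu(a)
\]
is positive and of trace class. Moreover, $\Tr\En^w$ is the partition function with $L_0=m+n$ and $L_i=w$.

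Let $\theta F$ be obtained from $F$ by complex conjugation and reversal of the order of the layers. Reversal maps $W^n_{jk}$ to $W^n_{kj}$, and therefore
\begin{equation}\label{eq:reflection}
\widehat{\theta F}=\hat F^*\ .
\end{equation}

\subsection{Reduction to a small torus}

Let $\Lambda$ have all sides equal to $L$, let $2w$ divide $L$, and let $1\leq k\leq d-1$. Consider the cell
\[
Q\equiv\{x\in\Lambda\ |\ 0<x_i\leq w\ \text{for}\ i=1,\ldots,k\}\ ,
\]
and let $\Lambda'$ be the torus obtained by replacing the first $k$ sides by $2w$. For an operator $F$ localised in $Q$, let $F^\#$ be the tensor product of the copies of $F$ obtained by repeated reflections $\theta$ in the faces of $Q$. There are $N\equiv(L/w)^k$ copies on $\Lambda$ and $2^k$ copies on $\Lambda'$.

\begin{lemma}\label{lem:chess}
For $F\in\mathcal B(\Hi_Q\otimes\Hi_Q)$, the numbers $[F^\#]_\Lambda$ and $[F^\#]_{\Lambda'}$ are non-negative, and
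\[
\left|\frac{[F]_\Lambda}{[1]_\Lambda}\right|^N\leq\frac{[F^\#]_\Lambda}{[1]_\Lambda}\ ,\qquad
[F^\#]_\Lambda^{1/N}\leq[F^\#]_{\Lambda'}^{1/2^k}\ .
\]
\end{lemma}
\begin{proof}
Let $k=1$, and denote Schatten norms by $\|\cdot\|_N$. By Eqs.~\eqref{eq:crossed} and~\eqref{eq:reflection}, $[F^\#]_\Lambda=\|\hat F\|_N^N$ and $[F^\#]_{\Lambda'}=\|\hat F\|_2^2$. The two claims are then H\"older's inequality
\[
|\Tr\hat F\En^{L-w}|\leq\|\hat F\|_N(\Tr\En^L)^{1-1/N}
\]
and $\|\hat F\|_N\leq\|\hat F\|_2$. The other sides of the torus play no role, and reflections in different directions commute. Hence the general case follows by treating one direction at a time.
\end{proof}

\begin{proposition}\label{prop:small}
Let $X\in\mathcal B(\Hi_Q)$. If $0\leq X\leq1$ and $2\leq r\leq\beta$, then
\begin{equation}\label{eq:small-state}
\omega_\beta(X)^{2^k}\leq\Tr(XT_{\Lambda'}^r)\ .
\end{equation}
If $k=d-1$, then for every $X$ and every integer $t\geq1$,
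\begin{equation}\label{eq:small-norm}
\|e^{-tH}X\Omega\|^{2^d}\leq\Tr\big(X^\#T_{\Lambda'}^{2t}(X^\#)^*T_{\Lambda'}^{2t}\big)\ .
\end{equation}
\end{proposition}
\begin{proof}
Take $F=X\otimes1$ and $m+n=\beta$ in the first inequality of Lemma~\ref{lem:chess}, passing to the limit if $\beta=\infty$. Then use Eq.~\eqref{eq:time}, and the second inequality with $m+n=r$. This gives
\[
\omega_\beta(X)^N\leq\omega_\beta(X^\#)\leq\Tr(X^\#T^r_\Lambda)\leq\Tr(X^\#T^r_{\Lambda'})^{N/2^k}\ .
\]
Since $0\leq X^\#\leq X$, we obtain Eq.~\eqref{eq:small-state}.

Next take $F=X\otimes\overline X$ and $m=2t$, and let $n\to\infty$. By Eqs.~\eqref{eq:vector} and~\eqref{eq:time},
\[
\|e^{-tH}X\Omega\|^{2N}\leq\|e^{-tH}X^\#\Omega\|^2\leq\Tr\big(X^\#T_\Lambda^{2t}(X^\#)^*T_\Lambda^{2t}\big)\ .
\]
The second inequality of Lemma~\ref{lem:chess}, with $m=n=2t$, gives Eq.~\eqref{eq:small-norm}.
\end{proof}

\section{Finite rank approximation and proof of the nuclearity criterion}\label{sec:nuclearity}

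The right hand side of Eq.~\eqref{eq:small-norm} is a multilinear form in $2^d$ copies of $X$. We will see that it is nearly of finite rank across each of the $d$ coordinate hyperplanes. The next lemma converts this into a statement about a single copy.

\begin{lemma}\label{lem:skeleton}
Let $\Phi$ be a function of variables $X_\sigma$ indexed by $\sigma\in\{0,1\}^d$, let $R\geq1$ be an integer, and let $\eta>0$. Suppose that for each $i$
\[
\sup_{x,y}\Big|\Phi(x,y)-\sum_{\alpha=1}^Ru_\alpha(x)v_\alpha(y)\Big|\leq\eta\ ,
\]
where $x$ and $y$ collect the variables with $\sigma_i=0$ and $\sigma_i=1$, and the functions $u_\alpha,v_\alpha$ are bounded and may depend on $i$. Let $z$ collect all variables with $\sigma\neq0$. Then there are at most $R^d$ values $z_\gamma$ such that, for all $X_0$ and $z$,
\[
|\Phi(X_0,z)|\leq(3R)^d\Big(\max_\gamma|\Phi(X_0,z_\gamma)|+2\eta\Big)\ .
\]
\end{lemma}
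\begin{proof}
Fix $i$. Using fewer terms if necessary, we can assume that the $v_\alpha$ are linearly independent. Choose points $y_\alpha$ at which $|\det(v_\alpha(y_{\alpha'}))|$ is at least half of its supremum; if there are no terms, choose any point. By Cramer's rule, every $v$ in the span of the $v_\alpha$ satisfies $\sup|v|\leq2R\max_\alpha|v(y_\alpha)|$. Hence $|\Phi(x,y)|\leq\eta+2R\max_\alpha(|\Phi(x,y_\alpha)|+\eta)$, and so
\[
|\Phi(x,y)|+2\eta\leq3R\max_\alpha\big(|\Phi(x,y_\alpha)|+2\eta\big)\ .
\]
Apply this for $i=0,\ldots,d-1$ in turn. Step $i$ overwrites the variables with $\sigma_i=1$ by one of at most $R$ fixed lists. At the end every variable except $X_0$ has been overwritten, and the outcome depends only on the $d$ choices made.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(1)]
Translate $A$ to the centre of a cell of side $w=2\ell$. The torus $\Lambda'$ has sides $4\ell$, and it contains $2^{d-1}$ reflected copies of $A$, separated by slabs of width $\ell$. For $\sigma\in\{0,1\}^d$, let $X_\sigma$ be a contraction on the copy labelled by $(\sigma_1,\ldots,\sigma_{d-1})$, and define
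\[
\Phi\equiv\Tr\big(Y_0T_{\Lambda'}^{2t}Y_1T_{\Lambda'}^{2t}\big)\ ,\qquad Y_s\equiv\bigotimes_{\sigma_0=s}X_\sigma\ .
\]
By Eq.~\eqref{eq:small-norm}, for $\|X\|\leq1$,
\begin{equation}\label{eq:theta-phi}
\|\Theta_{t,A}X\|^{2^d}\leq\sup_z|\Phi(X,z)|\ .
\end{equation}

Set $K\equiv\exp\big((4b)^d\,\Ca(t/b,\ell/b,\ldots,\ell/b)\big)$. Since $f$ is monotone, $Z\leq K$ for every torus whose sides lie between $(t/b,\ell/b,\ldots,\ell/b)$ and $(4t,4\ell,\ldots,4\ell)$. We claim that, for each $i=0,\ldots,d-1$,
\begin{equation}\label{eq:cut}
\Phi=\Tr(V_0E^bV_1E^b)\ ,\qquad E\geq0\ ,\qquad \Tr E,\ \Tr E^b,\ \|V_s\|_2^2\leq K\ ,
\end{equation}
where $E$ is fixed and $V_s$ depends only on the variables with $\sigma_i=s$.

For $i=0$, take $E=T_{\Lambda'}^{t/b}$ and $V_s=Y_sT_{\Lambda'}^t$. For $i\geq1$, write $Y_0\otimes Y_1^{\mathsf t}=F_0\otimes1\otimes F_1\otimes1$, with four slabs of width $\ell$ orthogonal to $e_i$. Apply Eqs.~\eqref{eq:vector} and~\eqref{eq:crossed} with $m=n=2t$, and take $E=\En^{\ell/b}$ and $V_s=\hat F_s$. Here $\|\hat F_s\|_2^2=[F_s\otimes\theta F_s]\leq\|\Psi_{2t}\|^2$, computed with $L_i=2\ell$. In both cases, the three quantities in Eq.~\eqref{eq:cut} are bounded by partition functions in the range above. This proves the claim.

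For an integer $j\geq1$, at most $j$ eigenvalues of $E$ exceed $K/j$. Discard the others in both factors $E^b$. This changes $\Phi$ by at most $\eta\equiv2K^2(K/j)^b$, and what remains is a sum of $j^2$ products of a matrix element of $V_0$ and one of $V_1$. Thus Lemma~\ref{lem:skeleton} applies with $R=j^2$. The common kernel $\mathcal N_j$ of the bounded linear functionals $\Phi(\cdot,z_\gamma)$ has codimension at most $j^{2d}$, and Eq.~\eqref{eq:theta-phi} gives
\[
\|\Theta_{t,A}X\|\leq CK^{b+2}j^{-a}\|X\|\ ,\qquad X\in\mathcal N_j\ ,\qquad a\equiv2^{-d}(b-2d)\ .
\]

Lifting an Auerbach basis of the quotient, we find a projection $P_j$ onto $\mathcal N_j$ with $\|1-P_j\|\leq2j^{2d}$. The operator $\Theta_j\equiv\Theta_{t,A}(1-P_j)$ then satisfies
\begin{equation}\label{eq:rank}
\operatorname{rank}\Theta_j\leq j^{2d}\ ,\qquad\|\Theta_{t,A}-\Theta_j\|\leq CK^{b+2}j^{2d-a}\ .
\end{equation}
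An operator $V$ of rank $n$ into a Hilbert space has $\N_p(V)^p\leq n\|V\|^p$, and $\N_p^p$ is subadditive. Writing $\Theta_{t,A}=\Theta_1+\sum_j(\Theta_{2j}-\Theta_j)$, with $j\geq1$ dyadic and $\|\Theta_1\|\leq2$, we get
\[
\N_p(\Theta_{t,A})^p\leq CK^{p(b+2)}\sum_{j}j^{2d+p(2d-a)}\ .
\]
Choose $b$ so large that $a>2d+2d/p$. The sum converges, and the statement follows by taking logarithms.
\end{proof}

\section{Multiscale decomposition of the mutual information}

On a finite lattice, $\rho_\beta$ has a Schwartz kernel with respect to Lebesgue measure. It has therefore finite harmonic oscillator energy, and the von Neumann entropy $S(Q)$ of every region $Q$ is finite. We use the standard entropy inequalities, for which we refer to Ref.~\cite{OP}.

For a trace class operator $\sigma$, we write $\sigma|_Q$ for its partial trace over the complement of $Q$. The relative entropy $S(\rho\,|\,\sigma)$ is defined also for unnormalised $\sigma\geq0$. It does not increase under partial traces, nor when $\sigma$ increases. For disjoint regions with union $Q$, set
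\[
I(Q_1:\cdots:Q_N)\equiv\sum_jS(Q_j)-S(Q)\ .
\]
Among product states, the product of the marginals minimises the relative entropy. Hence, for positive trace class operators $\sigma_j$,
\begin{equation}\label{eq:variational}
I(Q_1:\cdots:Q_N)\leq S\big(\rho_\beta|_Q\,\big|\,\sigma_1\otimes\cdots\otimes\sigma_N\big)+\sum_j\log\Tr\sigma_j\ .
\end{equation}

\subsection{Bounds at a single scale}

\begin{proposition}\label{prop:decoupling}
Let $\Lambda$ be any spatial torus and let $r\geq2$ be even. Let $Q_1,\ldots,Q_N$, with $N\geq2$, be slabs orthogonal to $e_i$, separated from each other by at least $2m\geq2$ layers. Then there are positive operators $\sigma_j$ on $\Hi_{Q_j}$ such that
\[
T^r|_{Q_1\cup\cdots\cup Q_N}\leq\sigma_1\otimes\cdots\otimes\sigma_N\ ,\qquad\sum_j\log\Tr\sigma_j\leq r|\Lambda|\,f(\LL')\ ,
\]
where $\LL'$ is $(r,L_1,\ldots,L_{d-1})$ with $L_i$ replaced by $m$.
\end{proposition}
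\begin{proof}
Operator inequalities are preserved by partial traces. We may thus enlarge the slabs so that all gaps have width exactly $2m$; let $w_j$ be the width of $Q_j$. For the same reason we may replace $T^r$ by $|\Psi\rangle\langle\Psi|$, with $\Psi=\Psi_{r/2}$, and look for $\sigma_j$ on $\mathfrak h^{\otimes w_j}$. We use the crossed channel with both time lengths equal to $r/2$.

Identify $\ell^2\otimes\ell^2$ with the Hilbert-Schmidt operators. Then $\En$ acts as $Y\mapsto\int M(a)YM(a)\dd\nu(a)$, so it has an orthonormal basis of self-adjoint eigenvectors $Y_\alpha$, with eigenvalues $\lambda_\alpha\geq0$. Let $W_w:\ell^2\otimes\ell^2\to\mathfrak h^{\otimes w}$ be the Hilbert-Schmidt map $e_j\otimes e_k\mapsto W_{jk}$. The entry of $R_w\equiv W_w^*W_w$ at $(j,k),(j',k')$ equals the entry of $\En^w$ at $(j,j'),(k,k')$. Therefore,
\[
R_w=\sum_\alpha\lambda_\alpha^w\,Y_\alpha\otimes\overline{Y_\alpha}\ .
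\]
Set $D\equiv\sum_\alpha\lambda_\alpha^m|Y_\alpha|$, so that $\|D\|_2\leq\Tr\En^m=Z(\LL')$. A self-adjoint operator is bounded by its modulus, and so
\begin{equation}\label{eq:gap}
R_{2m}\leq\sum_\alpha\lambda_\alpha^{2m}\,|Y_\alpha|\otimes\overline{|Y_\alpha|}\leq D\otimes\overline D\ .
\end{equation}

By Lemma~\ref{lem:mps}, the partial trace of $|\Psi\rangle\langle\Psi|$ over the gaps is $\mathbf W\,R_{2m}^{\otimes N}\,\mathbf W^*$, where $\mathbf W=\bigotimes_jW_{w_j}$. Each factor $R_{2m}$ acts on the right index of one slab and the left index of the next. By Eq.~\eqref{eq:gap}, this operator is bounded by $\bigotimes_j\sigma_j$, with
\[
\sigma_j\equiv W_{w_j}(\overline D\otimes D)W_{w_j}^*\ .
\]
Finally, Parseval's identity and $\|\En\|^m\leq Z(\LL')$ give
\[
\Tr\sigma_j=\sum_\alpha\lambda_\alpha^{w_j}\,|\Tr Y_\alpha\overline D|^2\leq\|\En\|^{w_j}\|D\|_2^2\leq Z(\LL')^{(w_j+2m)/m}\ .
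\]
The exponents add up to $L_i/m$, and $(L_i/m)\log Z(\LL')=r|\Lambda|f(\LL')$.
\end{proof}

The next lemma allows us to use this bound for a region much smaller than $\Lambda$.

\begin{lemma}\label{lem:stein}
For $Q$ and $\Lambda'$ as in Prop.~\ref{prop:small}, and $2\leq r\leq\beta$,
\[
S\big(\rho_\beta|_Q\ \big|\ T^r_{\Lambda'}|_Q\big)\leq0\ .
\]
\end{lemma}
\begin{proof}
Write $\rho=\rho_\beta|_Q$ and $T^r_{\Lambda'}|_Q=z\sigma$, with $\Tr\sigma=1$. The model with single-site measure $\nu^{\otimes n}$ consists of $n$ independent copies of the given one, and it satisfies our assumptions. By Eq.~\eqref{eq:small-state} for this model, every $0\leq X\leq1$ with $\Tr\rho^{\otimes n}X\geq1/2$ has $\Tr\sigma^{\otimes n}X\geq2^{-2^k}z^{-n}$.

On a finite-dimensional algebra, the theorem of Hiai and Petz~\cite{HP} provides such operators $X_n$ with $\liminf_n-\frac1n\log\Tr\sigma^{\otimes n}X_n\geq S(\rho\,|\,\sigma)$. Hence the relative entropy is at most $\log z$ on every finite-dimensional unital subalgebra of $\mathcal B(\Hi_Q)$. The supremum over these subalgebras is $S(\rho\,|\,\sigma)$, and $S(\rho\,|\,z\sigma)=S(\rho\,|\,\sigma)-\log z$.
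\end{proof}

\subsection{Sum over scales and proof of the entropy criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(2)]
For dyadic $r\in[\delta/2,\ell/2]$, set
\[
r'\equiv\min(r,\beta/2)\ ,\qquad c(r)\equiv r'r\,f(r',r,\ell,\ldots,\ell)\ ,\qquad\Sigma\equiv\sum_rc(r)\ .
\]
We have to show that $I(A:B)\leq C\ell^{d-2}\Sigma$. The proof has three steps. In the first two, all slabs are orthogonal to $e_1$.

\emph{Step 1: the entropy gained at one scale.} By Eq.~\eqref{eq:time}, Eq.~\eqref{eq:variational}, and Prop.~\ref{prop:decoupling}, slabs separated by at least $2r$ layers satisfy
\begin{equation}\label{eq:array}
I(Q_1:\cdots:Q_N)\leq L^{d-1}c(r)/r\ .
\end{equation}
Since $\rho_\beta\leq T^{2r'}$, the total entropy obeys
\[
S(\Lambda)\leq2\log\Tr\rho_\beta^{1/2}\leq2\log\Tr T^{r'}\leq2L^{d-1}c(r)/r\ .
\]
Let $S_w$ be the entropy of a slab of width $w$, and let $g=2r$. Take $N=L/4g$ slabs of width $3g$, separated by gaps of width $g$. By the Araki-Lieb inequality and subadditivity, their union has entropy at most $S(\Lambda)+NS_g$. Inserting this in Eq.~\eqref{eq:array}, we obtain
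\begin{equation}\label{eq:increment}
S_{3g}-S_g\leq24L^{d-2}c(g/2)\ .
\end{equation}
The ultraviolet divergences of the two entropies have cancelled in the difference.

\emph{Step 2: two slabs.} For $1\leq k\leq d-1$, let
\[
A^k\equiv\{x\in\Lambda\ |\ 0<x_i\leq\ell\ \text{for}\ i\leq k\}\ ,\qquad B^k\equiv A^k+(\ell+\delta)e_1\ .
\]
Consider three consecutive slabs $A',A'',E$ to the left of $B^1$, of widths at least $g$, exactly $2g$, and exactly $g$. Write $S(Q|Q')=S(Q\cup Q')-S(Q')$. By weak monotonicity and strong subadditivity,
\begin{align*}
I(A'\cup A'':B^1)-I(A':B^1)&=S(A''|A')-S(A''|A'\cup B^1)\\
&\leq S(A''|A')+S(A''|E)\leq2(S_{3g}-S_g)\ .
\end{align*}
Extend $A^1$ to the left until it has width $3\ell-2\delta$. For $g=\delta,2\delta,\ldots,\ell/2$ in turn, remove its last $2g$ layers. Before the step labelled $g$, the distance from $B^1$ is $2g-\delta\geq g$, so the last inequality applies.

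What remains is a slab of width $\ell$, at distance $2\ell-\delta\geq\ell$ from $B^1$. Repeat this pair with period $8\ell$. By subadditivity, the mutual informations of the $L/8\ell$ pairs add up to at most the left hand side of Eq.~\eqref{eq:array} with $r=\ell/2$. Each of them is thus at most $16L^{d-2}c(\ell/2)$. Together with Eq.~\eqref{eq:increment}, this gives
\begin{equation}\label{eq:slabs}
I(A^1:B^1)\leq48L^{d-2}\Sigma\ .
\end{equation}

\emph{Step 3: the transverse directions.} Let $k\leq d-2$. The region $A^k$ contains $N=L/2\ell$ translates $A_j\equiv A^{k+1}+2\ell je_{k+1}$, and similarly for $B^k$. By monotonicity, subadditivity, and translation invariance,
\[
I(A^k:B^k)\geq N\,I(A^{k+1}:B^{k+1})-2I(A_1:\cdots:A_N)\ .
\]
Apply Lemma~\ref{lem:stein} to $Q=A^k$, with time length $\min(\ell,\beta)/2$. Then apply Prop.~\ref{prop:decoupling} on the torus $\Lambda'$, in direction $k+1$ and with $m=\ell/2$, and take the partial trace to the union of the $A_j$. The relative entropy in Eq.~\eqref{eq:variational} is then non-positive, so
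\[
I(A_1:\cdots:A_N)\leq2^{k+1}\ell^{k-1}L^{d-1-k}c(\ell/2)\ .
\]
Hence the numbers $i_k\equiv I(A^k:B^k)/(\ell^{k-1}L^{d-1-k})$ satisfy $i_{k+1}\leq2i_k+2^{k+3}\Sigma$. By Eq.~\eqref{eq:slabs}, $i_1\leq48\Sigma$. We conclude that $I(A:B)=\ell^{d-2}i_{d-1}\leq C\ell^{d-2}\Sigma$.
\end{proof}

\section{Application: the $\varphi^4_2$ and $\varphi^4_3$ models}

From now on we use physical units. Lattice sums are written as integrals, and $f=\Ca/|\LL|$ refers to the physical volume. Constants may depend on $\lambda$ and $\mu$, but not on $\epsilon$.

We follow the flow which replaces $\mu$ by $\mu+s$ in Eq.~\eqref{eq:action}. Let $G_{\T,s}(x)=\langle\varphi_0\varphi_x\rangle$ be the two-point function on a spacetime torus $\T$, and let $\chi_{\T,s}=\int G_{\T,s}$. Let $G_{Q,s}$ be the two-point function in a box $Q$ centred at $0$ with zero boundary conditions, and let $G_s$ be its increasing limit as $Q\uparrow\epsilon\mathbb Z^d$. We write $\T_L$ for the cubic torus of side $L$, and $\hat k^2$ for the symbol of $-\Delta^\epsilon$.

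\subsection{Known estimates}

Besides the Griffiths and FKG inequalities, we use the following facts. Ref.~\cite{FFS} is a general reference for the correlation inequalities.

\begin{enumerate}
\item[(K1)] The Lebowitz inequality $\langle\varphi_0^2;\varphi_x^2\rangle\leq2\langle\varphi_0\varphi_x\rangle^2$, and Newman's inequality~\cite{Newman} $\langle e^{\varphi(u)}\rangle\leq e^{\langle\varphi(u)^2\rangle/2}$ for $u\geq0$.
\item[(K2)] Gaussian domination~\cite{FSS}. On a torus with an even number of sites in each direction, $\langle e^{\varphi(u)}\rangle\leq e^{(u,(-\Delta^\epsilon)^{-1}u)/2}$ if $\int u=0$. In particular, $\hat G_{\T,s}(k)\leq\hat k^{-2}$ for $k\neq0$.
\item[(K3)] The Messager--Miracle-Sol\'e inequality~\cite{MMS}: $G_s(x)\leq G_s(y)$ if $|y|_1\leq|x|_\infty$.
\item[(K4)] The Simon-Lieb inequality~\cite{BFSp}. For a box $Q\subset\T$,
\[
G_{\T,s}(x)\leq G_{Q,s}(x)+\epsilon^{d-2}\sum_{u\in Q,\ v\notin Q,\ u\sim v}G_{Q,s}(u)\,G_{\T,s}(x-v)\ .
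\]
\item[(K5)] \cite[Proposition 4.1]{BD}. There are $s_0\geq1$ and a finite, integrable function $\mathsf e$ on $[s_0,\infty)$, independent of $\epsilon$ and $L$, with the following property. For $s\geq s_0$, the two-point function on $\T_L$ differs from the kernel of $(-\Delta^\epsilon+1+s)^{-1}$ by at most $\mathsf e(s)$ in $L^1$ norm. (The scale parameter of Ref.~\cite{BD} is $1/s$.)
\item[(K6)] For every $\lambda>0$ and $\mu\in\mathbb R$, the susceptibility on the unit torus is bounded uniformly in $\epsilon$; see Refs.~\cite{GH} and~\cite[Section 1]{BD}.
\end{enumerate}

In (K5) and (K6) the counterterm is computed with the Green's function of the torus. On $\T_1$ this shifts $\mu$ by a bounded amount, so Griffiths' inequality gives $\chi_{\T_1,0}\leq C$ also for our choice. On $\T_L$, the shift tends to zero as $L\to\infty$ at fixed $\epsilon$. The next lemma removes it.

\begin{lemma}\label{lem:limit}
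Fix $\epsilon$. If $G_s\in L^1$ and $s_L\to s$, then $G_{\T_L,s_L}\to G_s$ in $L^1$. Consequently, $\|G_s-C_s\|_{L^1}\leq\mathsf e(s)$ for $s\geq s_0$.
\end{lemma}
\begin{proof}
We identify $\T_L$ with a box centred at $0$. Griffiths' inequality gives $\liminf_LG_{\T_L,s_L}\geq G_s$ pointwise. Summing (K4) over $x$,
\[
\chi_{\T_L,s_L}\leq\int G_{Q,s_L}+\vartheta(Q,s_L)\,\chi_{\T_L,s_L}\ ,\qquad\vartheta(Q,s)\equiv d\,\epsilon^{d-2}\sum_{u\in\partial Q}G_{Q,s}(u)\ .
\]
For fixed $Q$, the function $G_{Q,s}$ is continuous in $s$. If $G_s\in L^1$, then $\vartheta(Q,s)\to0$ as $Q$ grows, and so $\limsup_L\chi_{\T_L,s_L}\leq\int G_s$. The two bounds together imply convergence in $L^1$. For $s\geq s_0$, the pointwise bound and (K5) show that $G_s\in L^1$, so we can pass to the limit in (K5).
\end{proof}

\subsection{Comparison of a torus with its covers}

\begin{lemma}\label{lem:cover}
Let $\T$ have sides at least $2\epsilon$, and let $\T'$ be obtained by multiplying its sides by powers of two. If $\pi:\T'\to\T$ is the covering map, then
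\[
G_{\T,s}(x)\leq\sum_{x'\in\pi^{-1}(x)}G_{\T',s}(x')\ .
\]
In particular, $\chi_{\T,s}\leq\chi_{\T',s}$.
\end{lemma}
\begin{proof}
By iteration, it is enough to double one side. Then $\T'$ consists of two copies of $\T$, which are exchanged along the bonds crossing a hyperplane. Put $\varsigma_{xy}=-1$ on these bonds of $\T$, and $\varsigma_{xy}=1$ on the others.

Let $\varphi^1,\varphi^2$ be independent fields on $\T$. Let $\varphi^3,\varphi^4$ be the two sheets of a third independent field on $\T'$. Introduce orthogonal coordinates $(u,v,u',v')$ and $(\alpha,\beta,\gamma,\zeta)$ at each site by
\begin{gather*}
\sqrt2\,(u,v,u',v')=(\varphi^1+\varphi^2,\ \varphi^1-\varphi^2,\ \varphi^3+\varphi^4,\ \varphi^3-\varphi^4)\ ,\\
\sqrt2\,(\alpha,\beta,\gamma,\zeta)=(v+v',\ v-v',\ u'+u,\ u'-u)\ .
\end{gather*}
A bond $xy$ contributes to the exponent of the joint density a positive multiple of
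\[
u_xu_y+u'_xu'_y+v_xv_y+\varsigma_{xy}v'_xv'_y=\gamma_x\gamma_y+\zeta_x\zeta_y+
\begin{cases}
\alpha_x\alpha_y+\beta_x\beta_y\ ,&\varsigma_{xy}=1\ ,\\
\alpha_x\beta_y+\beta_x\alpha_y\ ,&\varsigma_{xy}=-1\ .
\end{cases}
\]
The quadratic single-site term is even in each of $\alpha,\beta,\gamma,\zeta$. The quartic term is a negative multiple of
\[
\sum_{j=1}^4(\varphi^j)^4=\tfrac12(u^4+u'^4+v^4+v'^4)+3(u^2v^2+u'^2v'^2)=\mathsf Q-6\alpha\beta\gamma\zeta\ ,
\]
where $\mathsf Q$ is even in each variable.

The joint density is therefore a weight which is even in every variable, times the exponential of a polynomial with non-negative coefficients. We can expand this exponential under the integral, because $\mathsf Q-6|\alpha\beta\gamma\zeta|$ grows quartically. It follows that every monomial in $\alpha,\beta,\gamma,\zeta$ has non-negative expectation. Hence
\[
\sum_{x'\in\pi^{-1}(x)}G_{\T',s}(x')-G_{\T,s}(x)=\langle u'_0u'_x-u_0u_x\rangle=\langle\gamma_0\zeta_x+\zeta_0\gamma_x\rangle\geq0\ .\qedhere
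\]
\end{proof}

\subsection{Flow of the Casimir free energy}

\begin{proposition}\label{prop:casimir}
Let $\LL$ have dyadic sides in $[2\epsilon,1]$, and let $r$ be the shortest one. Then
\[
\Ca(\LL)\leq C\big(|\LL|\,r^{-d}+\log(2+1/r)\big)\ .
\]
If $\sup_\epsilon\|G_0\|_{L^1}<\infty$, the same holds for all dyadic sides in $[2\epsilon,\infty)$.
\end{proposition}
\begin{proof}
Let $\T=\epsilon\mathbb Z^d/\Gamma$ be the torus with sides $\LL$, let $V\equiv|\LL|r^{-d}\geq1$, and let $\Ca_s$ be the Casimir free energy of $\T$ at parameter $s$.

In lattice units, Jensen's inequality bounds $f$ by $d$ times the variance of the normalised single-site measure. Thus $\Ca_s\to0$ as $s\to\infty$ at fixed $\epsilon$. Before normalising $P$ to zero, the derivative of $\log Z$ in $s$ is $-\frac12|\LL|G_{\T,s}(0)$. Comparing $\T$ with $\T_L$, and using Lemma~\ref{lem:limit} with dominated convergence on bounded intervals of $s$, we find
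\begin{equation}\label{eq:flow}
\Ca_{s_0}=\frac{|\LL|}2\int_{s_0}^\infty\big(G_{\T,s}(0)-G_s(0)\big)\dd s\ .
\end{equation}
By Lemmas~\ref{lem:cover} and~\ref{lem:limit}, the integrand is at most $\sum_{\gamma\in\Gamma\setminus\{0\}}G_s(\gamma)$.

For dyadic $R\geq r$, let $\mathsf S_R\equiv\{y\ |\ R/2<|y|_1\leq R\}$. If $R\leq|\gamma|_\infty<2R$, then (K3) gives $G_s(\gamma)\leq CR^{-d}\int_{\mathsf S_R}G_s$. There are at most $\prod_i(1+4R/L_i)$ such points $\gamma$. Since $\prod_i(1+L_i/R)\leq1+2^dVr/R$, we obtain
\begin{equation}\label{eq:images}
|\LL|\big(G_{\T,s}(0)-G_s(0)\big)\leq C\sum_{R\geq r}\Big(1+\frac{Vr}R\Big)\int_{\mathsf S_R}G_s\ .
\end{equation}

Write $G_s=C_s+(G_s-C_s)$. The shells are disjoint, so the second term contributes at most $CV\int\mathsf e(s)\dd s\leq CV$ to Eq.~\eqref{eq:flow}. For the first term, let $X_u$ be the random walk with generator $\Delta^\epsilon$. Chebyshev's inequality and the one-dimensional heat kernel bound give $\mathbb P(X_u\in\mathsf S_R)\leq C\min(u/R^2,R/\sqrt u)$. Therefore,
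\[
\int_0^\infty\dd s\int_{\mathsf S_R}C_s=\int_0^\infty\frac{e^{-u}}u\,\mathbb P(X_u\in\mathsf S_R)\,\dd u\leq C\min(1,R^{-2})\ .
\]
Summing over $R$, we get $\Ca_{s_0}\leq C(V+\log(2+1/r))$.

So far we have not used the upper bound on the sides. If $\sup_\epsilon\|G_0\|_{L^1}<\infty$, we can extend $\mathsf e$ to $[0,s_0]$ by a constant and start the flow at $s=0$. This proves the last assertion.

In general it remains to treat $0\leq s\leq s_0$, where a phase transition may occur. Since two-point functions decrease in $s$,
\[
\Ca_0-\Ca_{s_0}\leq\frac{s_0|\LL|}2\Big[\big(G_{\T,0}(0)-G_{\T,s_0}(0)\big)+\big(G_{\T,s_0}(0)-G_{s_0}(0)\big)\Big]\ .
\]
The second bracket contributes at most $CV\|G_{s_0}\|_{L^1}\leq CV$, by Eq.~\eqref{eq:images}. For the first, (K1) and Parseval's identity give
\[
-|\LL|\,\partial_sG_{\T,s}(0)\leq|\LL|\int G_{\T,s}^2=\sum_k\hat G_{\T,s}(k)^2\leq\chi_{\T_1,0}^2+C\sum_{k\in2\pi\mathbb Z^d\setminus\{0\}}|k|^{-4}\ .
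\]
Here we used (K2) for $k\neq0$, and Lemma~\ref{lem:cover} for $k=0$, since $\T_1$ covers $\T$. The right hand side is bounded, by (K6) and because $d\leq3$. Thus $\Ca_0-\Ca_{s_0}\leq CV$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:phi4}}

\begin{proof}[Proof of the upper bounds]
Let $\epsilon\leq t/2b$. By monotonicity of $f$ and Prop.~\ref{prop:casimir},
\[
f(t/b,\ell/b,\ldots,\ell/b)\leq f(t/b,1/b,\ldots,1/b)\leq C_bt^{-d}\ .
\]
Part (1) follows from Theorem~\ref{thm:criterion}(1).

For part (2), set $\varrho\equiv\min(r,\beta/2,1)$. The term labelled $r$ in Theorem~\ref{thm:criterion}(2) is at most
\begin{align*}
r^2\ell\,f(\varrho,\varrho,1)&\leq C\,\ell\,r^2\varrho^{-3}\ ,&&d=3\ ,\\
r^2f(\varrho,\varrho)&\leq C\,r^2\varrho^{-2}\log(2/\varrho)\ ,&&d=2\ .
\end{align*}
The terms with $\varrho=r$ add up to $C\ell/\delta$ and $C\log^2(2/\delta)$, respectively. The others add up to $C'\ell^d$. If the susceptibility is uniformly bounded, so is $\|G_0\|_{L^1}$. For $d=3$, Prop.~\ref{prop:casimir} then gives $\Ca(r,r,\ell)\leq C\ell/r$ for all $r\leq\ell$, and the whole sum is at most $C\ell/\delta$.
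\end{proof}

\begin{proof}[Proof of the lower bound]
Let $d=3$. We first bound the long-range order. Let $\T$ have dyadic sides at least $1$, and let $\square$ be a unit cube. Let $Z^+$ be the partition function with the additional weight $e^{\int\varphi}$. By the FKG inequality, the monotonicity of $(Z^+)^{1/|\LL|}$, and $Z\geq1$,
\[
\langle e^{\varphi(1_\square)}\rangle_\T\leq\big(Z^+(\LL)/Z(\LL)\big)^{1/|\LL|}\leq Z^+(1,1,1)\leq e^{\Ca(1,1,1)+\chi_{\T_1,0}/2}\leq C\ ,
\]
where we also used (K1). Hence $\langle\varphi(1_\square)^2\rangle_\T\leq C$.

Fix $\epsilon$, and take a sequence of $L$ realising the lower limit of $I_\infty(A:B)$. Along a subsequence, the two-point functions of the tori $(L_0,L,L)$ converge to a function $G$, as $L_0\to\infty$ and then $L\to\infty$. We have $G\geq G_s$ for $s\geq0$. By (K2) and the last bound,
\[
G(x)=m_0^2+\int\big(\hat k^{-2}-\mathsf r(k)\big)e^{ikx}\frac{\dd k}{(2\pi)^3}\ ,\qquad0\leq\mathsf r(k)\leq\hat k^{-2}\ ,\qquad m_0^2\leq C\ .
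\]
Integrate the inequality $G\geq G_s$ against the kernel of $e^{\sigma^2\Delta^\epsilon}$, which is positive and bounded by $C\sigma^{-3}$. For $s\geq s_0$, Lemma~\ref{lem:limit} gives
\[
\int\mathsf r(k)\,e^{-\sigma^2\hat k^2}\dd k\leq C\big(\sqrt s+\sigma^{-3}\mathsf e(s)\big)\ .
\]
Fix $\eta>0$. Since $\mathsf e$ is integrable, the interval $[\eta^2\sigma^{-2},2\eta^2\sigma^{-2}]$ contains a point $s$ with $\mathsf e(s)=o(\sigma^2)$ as $\sigma\to0$. As $\eta$ is arbitrary,
\begin{equation}\label{eq:free}
\int_{|\hat k|\leq1/\sigma}\mathsf r(k)\,\dd k=o(1/\sigma)\qquad\text{as }\sigma\to0\ ,\ \text{uniformly in }\epsilon\ .
\end{equation}

Now fix a non-zero function $0\leq F\in C_c^\infty((0,1)^2)$. Along the face of $A$ next to $B$ there are $N=\ell/\delta$ squares $x_j+(0,\delta]^2\subset A$. For $\epsilon\ll\delta$, define the time-zero test functions
\[
F_j\equiv\delta^{-1/2}F\big((\cdot-x_j)/\delta\big)\ ,\qquad u_j\equiv\nabla_1^\epsilon F_j\ ,\qquad v_j\equiv-u_j(\cdot-2\delta e_1)\ .
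\]
The functions $u_j$ and $v_j$ have mean zero, and are supported in $A$ and $B$, respectively. With two-dimensional norms, $\|u_j\|_{L^1}^2\leq C\delta$, $\|u_j\|_{L^2}^2\leq C/\delta$, and $\|F_j\|_{L^2}^2\leq C\delta$.

As $\epsilon\to0$, the covariance of $\varphi(u_j)$ and $\varphi(v_j)$ in the massless free field converges to
\[
\kappa\equiv\iint F(x)F(y)\,\frac{2z_1^2-z_2^2}{4\pi|z|^5}\Big|_{z=y-x+2e_1}\dd x\,\dd y\ ,
\]
which is positive because $z_1>1>|z_2|$. The covariance computed with $G$ differs from the free one by at most
\[
\int\mathsf r(k)\,|\hat u_j(k_1,k_2)|^2\dd k\leq C\delta\int_{|\hat k|\leq K/\delta}\mathsf r(k)\,\dd k+\frac{C\delta}K\|u_j\|_{L^2}^2
\]
for every $K\geq1$; in the last term we integrated $\hat k^{-2}$ over $k_0$. Choose $K$ large, and then $\delta_0$ small using Eq.~\eqref{eq:free}. For $\delta\leq\delta_0$, small $\epsilon$, and large $L$ in the subsequence, we obtain
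\[
\omega_\infty(O)\geq N\kappa/2\ ,\qquad O\equiv\sum_j\varphi(u_j)\varphi(v_j)\ .
\]

Let $y\in\mathbb R^N$. We have $\int\hat k^{-2}\dd k_0\leq C/|(k_1,k_2)|$, and the supports of the $F_j$ are disjoint. Hence (K2) and the Cauchy-Schwarz inequality give
\[
\log\omega_\infty\big(e^{\sum_jy_j\varphi(u_j)}\big)\leq C\Big\|\sum_jy_ju_j\Big\|_{L^2}\Big\|\sum_jy_jF_j\Big\|_{L^2}\leq\tfrac12C_1|y|^2\ ,
\]
and the same holds for the $v_j$. Use this bound first in $A$. Then linearise the square with a standard Gaussian vector $\xi\in\mathbb R^N$, and use it in $B$. For $0<h<1/C_1$ this gives
\[
(\omega_A\otimes\omega_B)(e^{hO})\leq\mathbb E\,e^{h^2C_1^2|\xi|^2/2}=(1-h^2C_1^2)^{-N/2}\ .
\]
Restrict both states to the Abelian algebra of time-zero fields. By monotonicity and the variational formula for the classical relative entropy,
\[
I_\infty(A:B)\geq h\,\omega_\infty(O)-\log(\omega_A\otimes\omega_B)(e^{hO})\geq\frac N2\big(h\kappa+\log(1-h^2C_1^2)\big)\ .
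\]
For a small fixed $h$, the right hand side is $cN=c\,\ell/\delta$ with $c>0$.
\end{proof}

\subsection{Removal of the cutoffs}

Fix an ultrafilter on the pairs $(\epsilon,L)$ along which $\epsilon\to0$ and $L\to\infty$. Let $\mathfrak A(A)$ be the ultraproduct of the $C^*$-algebras $\mathcal B(\Hi_A)$. Its elements are given by uniformly bounded families of lattice observables localised in $A$. It contains the Weyl algebra of smooth Cauchy data supported in the interior of $A$, because the lattice symplectic forms are Riemann sums. The states $\omega_\beta$, the product states, and the maps $\Theta_{t,A}$ have limits along the ultrafilter, the last ones with values in the ultraproduct Hilbert space.

\begin{corollary}\label{cor:limit}
The bounds (1) and (2) of Theorem~\ref{thm:phi4} hold for $\mathfrak A(A)$ and $\mathfrak A(B)$, and for all their unital $C^*$-subalgebras. Bound (1) also holds for the von Neumann algebras which these generate in the vacuum representation.
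\end{corollary}
\begin{proof}
The ranks and the norm bounds in Eq.~\eqref{eq:rank} are preserved by ultraproducts and by restriction, so the end of the proof in Sec.~\ref{sec:nuclearity} applies unchanged. Since $\|\Theta_{t,A}X\|^2\leq\omega_\infty(X^*X)$, the map has a normal extension to the vacuum von Neumann algebra. This algebra is a direct summand of the bidual, to which every nuclear decomposition extends with the same norms.

By Kosaki's formula~\cite[Chapter 5]{OP}, the relative entropy is a supremum of expressions, each of which is continuous in finitely many expectation values of the two states. Each such expression in the limit algebra is the limit of the corresponding lattice expressions. Hence the limiting mutual information is at most the limit of $I_\beta(A:B)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:criterion} does not use correlation inequalities. Consider a massive free lattice field perturbed by a local interaction $V$ which has mean zero in infinite volume, such as a normal-ordered $P(\varphi)_2$ or Sine-Gordon interaction. By Jensen's inequality $P$ is at least its free value, and so
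\[
\Ca(\LL)\leq\Ca_{\mathrm{free}}(\LL)+\log\mathbb E_{\LL}\big(e^{-V}\big)\ .
\]
The last term is the torus analogue of the one in the entropy formula of Ref.~\cite{DA}. Thus any ultraviolet stability bound on fixed tori gives bounds on the nuclearity index and on the mutual information which are uniform in both cutoffs.
\end{remark}

\end{document}
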